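\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F_2}
\newcommand\rx{\R[\bar X]}
\newcommand\srxt{\operatorname{Sym}\rx^{t\times t}}
\newcommand\fp{\mathfrak p}
\newcommand\ep{\varepsilon}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\ord{ord}

\title[Pure states beyond the archimedean case]
{Pure states of matrix polynomials\\ beyond the archimedean case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Klep and Schweighofer identified the pure states of an archimedean quadratic module of $t\times t$ matrix polynomials with $S\times\mathbb P^{t-1}(\R)$, where $S\subseteq\R^n$ is the set defined by the module. We determine what it costs to assume only that $S$ is compact. If $S$ is given by an $m\times m$ matrix inequality $g\succeq0$ with $m\ge n$, it suffices to adjoin $2^n(m-n+3)$ universal scalar polynomials in the entries of $g$. The resulting module need not be archimedean. Variables bounded by the module do not count towards $n$, and nothing has to be adjoined if $n\le1$ or $m\le2$. The Positivstellensatz of Hol and Scherer holds with $2^{n-1}(m-n+4)^2$ such polynomials. For $n\ge3$ and large $m-n$, both numbers are optimal up to absolute constants. Even for scalar constraints, the previous bounds were exponential in $m$.
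\end{abstract}
\maketitle

\section{Introduction}

Let $\rx$ be the ring of real polynomials in $\bar X=(X_1,\dots,X_n)$, and fix $t\in\N$. The transpose of a matrix $A$ is $A^*$, the notation $A\succeq0$ ($A\succ0$) means that $A$ is positive semidefinite (definite), and scalars are identified with multiples of the identity matrix. Given a set $G$ of symmetric matrix polynomials of arbitrary sizes, put
$$S_G:=\{x\in\R^n\mid g(x)\succeq0\text{ for all }g\in G\}.$$
The \emph{quadratic module} $M_G\subseteq\srxt$ consists of the finite sums of terms $p^*gp$, where $g\in G\cup\{1\}$ and $p$ is a matrix polynomial with $t$ columns. For $t=1$ we write $Q_G$, so that always $Q_G\subseteq M_G$. A finite $G$ can be replaced by the block diagonal sum $g$ of its elements. The module $M_G$ is \emph{archimedean} if it contains $N-\sum_iX_i^2$ for some $N\in\N$.

A \emph{state} of $M_G$ is a linear form $L$ on $\srxt$ with $L(M_G)\subseteq\R_{\ge0}$ and $L(1)=1$. The extreme points of the set of states are the \emph{pure} states. A point $x\in S_G$ and a unit vector $u\in\R^t$ give the \emph{evaluation} $f\mapsto\langle f(x)u,u\rangle$. For every $G$, this embeds $S_G\times\mathbb P^{t-1}(\R)$ into the set of pure states \cite[Proposition 10 and proof of Corollary 11]{ks}. Our starting point is the following result.

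\begin{theorem}[Klep \& Schweighofer; Hol \& Scherer]\label{thm:ks}
Let $M_G$ be archimedean.
\begin{enumerate}[\rm(a)]
\item Every pure state of $M_G$ is an evaluation \cite[Theorem 9]{ks}.
\item If $f\in\srxt$ and $f\succ0$ on $S_G$, then $f\in M_G$ \cite{hs}.
\end{enumerate}
\end{theorem}

Both parts fail if $S_G$ is merely compact. One can repair this by adjoining the equation of a large ball, but its radius depends on the data. For $m$ \emph{scalar} constraints, Schm\"udgen \cite{sm1} found a remedy that does not: adjoin all $2^m$ products of the constraints. Jacobi and Prestel \cite{jp} reduced this to $2^{m-1}$ products. For matrix constraints, Klep and Schweighofer saw no workable analog \cite[Section 3.3]{ks}, and left open a question on a single $2\times2$ matrix \cite[Example 5]{ks}.

The aim of this article is to find the cheapest remedy of this kind. A \emph{weight} is a real polynomial in the entries of a symmetric $m\times m$ matrix which is nonnegative on the positive semidefinite matrices. Adjoining $w(g)$ for a weight $w$ does not change $S_{\{g\}}$. We look for small sets of weights that work for all $g$ with $S_{\{g\}}$ compact. We assume $m\ge n$ when counting weights, which can be arranged by bordering $g$ with zeros.

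Section \ref{sec:forms} links quadratic forms over real function fields to parity decision trees. The main results are in Section \ref{sec:main}. Theorem \ref{thm:pure} shows that
$$2^n(m-n+3)$$
weights suffice for the conclusion of Theorem \ref{thm:ks}(a). Here $n$ may be replaced by the number $d$ of variables not known to be bounded by $M_G$. No weights are needed if $d\le1$ or $m\le2$, and the case $d=0$ is Theorem \ref{thm:ks}(a). Theorem \ref{thm:arch} shows that
$$2^{n-1}(m-n+4)^2$$
weights make the module archimedean, and hence give Theorem \ref{thm:ks}(b). So do the compound matrices of $g$ of order at most $\min(n,\lceil m/2\rceil)$. In Section \ref{sec:lower} we prove that for $m-n\ge100$ the two numbers of weights are optimal up to absolute constants, the first for $n\ge2$ and the second for $n\ge3$. Thus the description of the pure states is strictly cheaper than the archimedean property. The optimal order of the compound matrices is determined only within a factor of two in general.

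The closest earlier work is \cite{jp}, whose valuation theoretic criterion we use; see also \cite[Chapter 6]{pd}. We know of no earlier bound that is polynomial in $m$ for fixed $n\ge2$. Cimpri\v c \cite{ci} treats matrix constraints by passing to scalar ones and admitting all their products. Guo \cite{guo} uses Kronecker powers of unrestricted order under an archimedean type assumption. Nonarchimedean modules which solve the moment problem on a compact set first appeared in \cite{cmn}.

\section{Quadratic forms and parity trees}\label{sec:forms}

\subsection{Spanning sets}

Let $A$ be a finite affine space over $\F$. A partition of $A$ has \emph{depth at most $j$} if it arises from $\{A\}$ in $j$ rounds, in each of which every cell may be cut into two parallel hyperplanes. These are the partitions computed by parity decision trees \cite{km}. A set $F\subseteq A$ \emph{spans} a cell $B$ if $B$ is the affine hull of $F\cap B$. For $n\ge1$, we call $F$ \emph{$n$-spanning} if it spans some cell of every partition of depth at most $n-1$. Such a set spans $A$.

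\begin{lemma}\label{lem:span}
\begin{enumerate}[\rm(a)]
\item If $k\ge n$ or $2k\ge r$, then the vectors with at most $k$ nonzero entries form an $n$-spanning subset of $\F^r$.
\item If $r\ge n$, then $\F^r$ has an $n$-spanning subset with at most $2^n(r-n+3)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cell containing $0$ is the kernel of a matrix with at most $n-1$ rows. It is generated by the minimal dependencies among the columns, and these have at most $n$ terms. This settles $k\ge n$. If $2k\ge r$, we use the counting argument of \cite{jp}: the set contains more than half of $\F^r$, hence more than half of some cell, and it spans that cell.

(b) For $j<r$ put $\tau(j,r):=2^{j+1}(r-j+2)-r-2$. We claim that an $r$-dimensional space $A$ has a collection of at most $2^{\tau(j,r)}$ \emph{test sets}, each containing half of $A$, such that the following holds. If $F$ spans no cell of some partition of depth at most $j$, then $F$ misses a test set.

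For $j=0$, take the hyperplanes. For $j\ge1$, take the hyperplanes and, for every cut $A=A_0\cup A_1$, all unions of a test set of $A_0$ and one of $A_1$ for depth $j-1$. With $\tau':=\tau(j-1,r-1)\ge r+1$, their number is at most
$$2^{r+1}+(2^r-1)2^{2\tau'}\le2^{r+2\tau'}=2^{\tau(j,r)}.$$
This proves the claim. Now let $j=n-1$ and draw $N:=2^n(r-n+3)>\tau(j,r)$ independent uniform points. They miss a given test set with probability $2^{-N}$. So with positive probability they meet all test sets.
\end{proof}

\subsection{Strongly anisotropic families}

Let $K\supseteq\R$ be a field. A finite family of nonzero $h_i\in K$ is \emph{strongly anisotropic} if a relation $\sum_{i,j}h_ic_{ij}^2=0$ in $K$ forces all $c_{ij}$ to vanish. If $-1$ is not in the quadratic module of $K$ generated by the $h_i$, then the $h_i$ together with $1$ form such a family.

A valuation $v$ of $K$ with value group $\Gamma$ is \emph{real} if its residue field $k$ can be ordered. It is then trivial on $\R$. Sort the $h_i$ by the class of $v(h_i)$ in $\Gamma/2\Gamma$. Within each class, divide by one member and by squares to obtain units, and take residues. We call the family \emph{$v$-anisotropic} if all these residue families are strongly anisotropic. This is equivalent to strong anisotropy over the henselization, and implies it over $K$.

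We use two facts from valuation theory \cite{ep}. By Abhyankar's inequality, the rational rank of $\Gamma$, which is at least $\dim_{\F}\Gamma/2\Gamma$, is at most the difference of the transcendence degrees of $K$ and $k$ over $\R$. By the Baer--Krull theorem, every ordering of $k$ lifts to an ordering of $K$ compatible with $v$. The signs of elements whose values are independent in $\Gamma/2\Gamma$ can be prescribed in the lift.

\begin{theorem}[Br\"ocker; Prestel {\cite{br}, \cite[\S8]{pr}}]\label{thm:bp}
A strongly anisotropic family either has constant sign in some ordering of $K$, or is $v$-anisotropic for some nontrivial real valuation $v$ of $K$.
\end{theorem}

For $a_1,\dots,a_r$ in a commutative ring and a vector $\xi$ of exponents, write $a^\xi:=\prod_ia_i^{\xi_i}$. Elements of $\F$ are read as $0$ and $1$.

\begin{proposition}\label{prop:key}
Let $K$ have transcendence degree at most $n$ over $\R$, let $a_1,\dots,a_r\in K^\times$, and let $F\subseteq\F^r$ be $n$-spanning.
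\begin{enumerate}[\rm(a)]
\item If $(a^\xi)_{\xi\in F}$ is strongly anisotropic, then all $a_i$ are positive in some ordering of $K$.
\item If this family is $v$-anisotropic for a nontrivial real valuation $v$, then the ordering can be chosen compatible with $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. In any ordering, the sign of $a^\xi$ is given by a linear form in $\xi$. If this form is constant on $F$, it is zero, because $F$ spans $\F^r$. By Theorem \ref{thm:bp}, it therefore suffices to prove (b).

Assume that (b) fails. Let $V$ be the kernel of the map $\F^r\to\Gamma/2\Gamma$, $\xi\mapsto v(a^\xi)$, and let $s$ be its codimension. Taking residues gives a homomorphism $\bar a\colon V\to k^\times/k^{\times2}$. By Baer--Krull, no ordering of $k$ is positive on all of $\bar a(V)$. The transcendence degree $n'$ of $k$ is at most $n-\max(s,1)$. For each coset $A$ of $V$ and each $\xi\in F\cap A$, the family of values of $\bar a$ on $(F\cap A)-\xi$ is strongly anisotropic.

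Suppose $n'\ge1$. By the induction hypothesis, each coset $A$ has a partition of depth at most $n'-1$ in which $F$ spans no cell. The cosets themselves are reached in $s$ rounds. Since $s+n'-1\le n-1$, this contradicts the assumption on $F$.

Suppose $n'=0$, so that $k=\R$. The sign of $\bar a$ defines a hyperplane $V'$ of $V$, and each $F\cap A$ lies in one coset of $V'$. If $s=0$, then $F$ does not span $\F^r$. If $s\ge1$, then $s-1\le n-1$ rounds produce cells made of two cosets of $V$, that is, four cosets of $V'$. The set $F$ meets at most two of the four, so it spans no cell. This is again a contradiction.
\end{proof}

\section{Quadratic modules of compact sets}\label{sec:main}

For a symmetric $m\times m$ matrix $g$, let $e_j=e_j(g)$ be the $j$th elementary symmetric function of its eigenvalues, with $e_0=1$. The $e_j$ are weights. Over an ordered field, $g\succeq0$ if and only if all $e_j\ge0$. For $r\ge n$ we fix an $n$-spanning set $F_{n,r}\subseteq\F^r$ as in Lemma \ref{lem:span}(b), taking $F_{n,n}=\F^n$.

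\subsection{Archimedean quadratic modules}

We need the following criterion \cite{jp}, \cite[Theorem 6.2.2]{pd}.

\begin{theorem}[Jacobi \& Prestel]\label{thm:jp}
Let $H\subseteq\rx$ be finite. Suppose that $S_H$ is compact and $Q_H$ is not archimedean. Then there are a prime ideal $\fp$ and a real valuation $v$ of the fraction field $K$ of $\rx/\fp$ such that $v(X_i)<0$ for some $i$ and the nonzero images of $H\cup\{1\}$ in $K$ are $v$-anisotropic.
\end{theorem}

Let $\Lambda^jg$ be the matrix of $j\times j$ minors of $g$. It is positive semidefinite wherever $g$ is. For $m\ge n$, define the set of weights
$$\mathcal A_{n,m}:=\{e_1^{\xi_1}\cdots e_r^{\xi_r}\mid n\le r\le m,\ \xi\in F_{n,r}\}\cup\{e_re_{r+2}\mid0\le r\le m-2\}.$$
Its cardinality satisfies
$$|\mathcal A_{n,m}|\le2^n+\sum_{r=n+1}^m2^n(r-n+3)+m-1\le2^{n-1}(m-n+4)^2.$$

\begin{theorem}\label{thm:arch}
Let $g\in G$ have size $m$, and let $S_{\{g\}}$ be compact. Then $M_G$ is archimedean in each of the following cases:
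\begin{enumerate}[\rm(a)]
\item $\Lambda^jg\in G$ for $1\le j\le k:=\min(n,\lceil m/2\rceil)$;
\item $m\ge n$ and $w(g)\in G$ for all $w\in\mathcal A_{n,m}$.
\end{enumerate}
In particular, $M_{\{g\}}$ itself is archimedean if $n=1$ or $m\le2$.
\end{theorem}

\begin{proof}
For each prime ideal $\fp$ there is $P\in\rx^{m\times m}$ with $\det P\notin\fp$ such that $P^*gP$ is diagonal modulo $\fp$. The primes for which a given $P$ works form a constructible set. The spectrum is compact in the constructible topology, so finitely many $P$ serve all primes.

In case (a), let $H$ consist of the principal minors of order at most $k$ of these finitely many matrices $P^*gP$. In case (b), let $H$ consist of their diagonal entries and the $w(g)$. Then $H\subseteq Q_G$ by the Cauchy--Binet formula. The maximal ideals of real points show that $S_H=S_{\{g\}}$.

Assume that $Q_H$ is not archimedean, and take $K$ and $v$ from Theorem \ref{thm:jp}. It suffices to find an ordering of $K$ compatible with $v$ in which $g\succeq0$. In such an ordering some $X_i^2$ exceeds every real number, which contradicts the boundedness of $S_{\{g\}}$ by Tarski's transfer principle.

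In case (a), let $a_1,\dots,a_r$ be the nonzero entries of a matrix $P^*gP$ that diagonalizes $g$ over $K$. The products of at most $k$ distinct $a_i$ are images of elements of $H\cup\{1\}$. Lemma \ref{lem:span}(a) and Proposition \ref{prop:key}(b) give the ordering.

In case (b), let $r\ge0$ be maximal such that $e_1,\dots,e_r$ are nonzero in $K$. We claim that $e_j=0$ for all $j>r$. We may assume $r\le m-2$. As $e_{r+1}=0$, Newton's inequality gives $e_re_{r+2}\le0$ in every ordering of $K$. Hence $-e_re_{r+2}$ is a sum of squares, and strong anisotropy forces $e_{r+2}=0$. By Rolle's theorem, a real-rooted polynomial with two consecutive zero coefficients has all lower coefficients zero. This proves the claim. Now apply Proposition \ref{prop:key}(b) to $e_1,\dots,e_r$, with $F=F_{n,r}$ if $r\ge n$ and $F=\F^r$ otherwise.
\end{proof}

\subsection{Pure states}

The quadratic count above arises because the rank of $g$ can drop on subvarieties, and each rank needs its own spanning set. For pure states a single spanning set will do. Put
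$$\rho:=1+\tr g^2,\qquad\kappa:=m^2+1,\qquad a_j:=1+\rho^\kappa e_j\quad(1\le j\le m),$$
and for $m\ge n$ define
$$\mathcal P_{n,m}:=\{a^\xi\mid\xi\in F_{n,m}\}.$$
This is a set of at most $2^n(m-n+3)$ weights. If $g$ is diagonal, they are polynomials with nonnegative coefficients in its entries.

To a state $L$ we attach the proper ideal
$$I_L:=\{b\in\rx\mid L(bf)=0\text{ for all }f\in\srxt\}.$$
The next lemma is the mechanism behind Schm\"udgen's fibre theorem \cite{sm2}.

\begin{lemma}\label{lem:bdd}
Let $L$ be a pure state of $M_G$ and $b\in\rx$. If $L(b^{2k})=O(C^k)$ for some $C>0$, then $b-L(b)\in I_L$.
\end{lemma}

\begin{proof}
After scaling $b$, we have $L(b^{2k})=O(4^{-k})$. The Cauchy--Schwarz inequality gives $L(b^kf)=O(2^{-k})$ for each $f\in\srxt$. If $q_j$ are the Taylor polynomials of $\sqrt{1\pm T}$, it follows that
$$L(q_j(b)^2f)\longrightarrow L((1\pm b)f)=:L_\pm(f).$$
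So $L_+$ and $L_-$ are nonnegative on $M_G$, and their sum is $2L$. Such a form is zero if it vanishes at $1$, again by Cauchy--Schwarz. Purity now makes $L_+$ a multiple of $L$, which is the assertion.
\end{proof}

The weights $a_j$ cannot detect the sign of a very small $e_j$. The point of the following lemma is that in this situation a fixed product of the $e_j$ stays bounded.

\begin{lemma}\label{lem:field}
Let $K$ have transcendence degree at most $n$ over $\R$, and let $g$ be a symmetric matrix over $K$ of size $m\ge n$. Let $J\subseteq\{1,\dots,m\}$ be such that $e_j=0$ for $j\in\{1,\dots,m\}\setminus J$. Let $R\ge1$ be a real number with $\rho\le R$ in every ordering in which $g\succeq0$. Put
$$b:=\rho\prod_{j\in J}e_j,\qquad C:=(2R)^\kappa.$$
Then $-1$ lies in the quadratic module of $K$ generated by $b^2-C^2$ and the $a^\xi$, $\xi\in F_{n,m}$.
\end{lemma}

\begin{proof}
In every ordering we have $\rho\ge1$ and $|e_j|\le(2\rho)^m$. Consequently
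\begin{equation}\label{eq:small}
|b|<C\quad\text{if $g\succeq0$, or if $|\rho^\kappa e_j|\le1$ for some $j\in J$.}
\end{equation}
We use induction on the transcendence degree of $K$, keeping $n$ fixed. Assume that the assertion fails. Then the nonzero generators together with $1$ form a strongly anisotropic family. No $a_j$ vanishes, since otherwise $C^2-b^2$ would be a nonzero sum of squares by \eqref{eq:small}. We go through the alternatives of Theorem \ref{thm:bp}.

Suppose the family is positive in some ordering. Since $F_{n,m}$ spans $\F^m$, all $a_j$ are positive. Since $|b|\ge C$, \eqref{eq:small} gives $|\rho^\kappa e_j|>1$ for $j\in J$. Hence $e_j>0$ for $j\in J$, so $g\succeq0$. This contradicts \eqref{eq:small}.

So the family is $v$-anisotropic for a nontrivial real valuation $v$. We have $v(b)\le0$, as otherwise $1$ and $-C^2$ would lie in the same residue family. Moreover $v(\rho)\le0$ and $v(e_j)\ge m\,v(\rho)$.

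If $v(\rho)<0$, then $v(\rho^\kappa e_j)<0$ for all $j\in J$. Indeed, otherwise
$$v(b)\ge\bigl(1-\kappa+m(m-1)\bigr)v(\rho)>0.$$
Proposition \ref{prop:key}(b) gives an ordering compatible with $v$ in which all $a_j$ are positive. In this ordering $e_j>0$ for $j\in J$, so $g\succeq0$. But $\rho>R$, a contradiction.

If $v(\rho)=0$, then the entries of $g$ lie in the valuation ring, and the $e_j$ with $j\in J$ are units because $v(b)\le0$. Let $\bar g$ be the residue of $g$. An ordering of the residue field with $\bar g\succeq0$ makes the residues of these units positive, so it lifts to an ordering with $g\succeq0$. Hence $\bar g$ satisfies the hypotheses with the same $J$ and $R$. By induction, $-1$ lies in the module generated by the residues of the generators. This contradicts $v$-anisotropy.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:pure}
Let $0\le d\le n$, and suppose $N-\sum_{i>d}X_i^2\in M_G$ for some $N\in\N$. Let $g\in G$ have size $m$, and let $\{x\in\R^d\mid g(x,y)\succeq0\}$ be compact for each $y\in\R^{n-d}$. Assume one of the following:
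\begin{enumerate}[\rm(a)]
\item $d\le1$ or $m\le2$;
\item $m\ge d\ge1$ and $w(g)\in M_G$ for each of the at most $2^d(m-d+3)$ weights $w\in\mathcal P_{d,m}$.
\end{enumerate}
Then every pure state of $M_G$ is an evaluation. Thus the pure states are in bijection with $S_G\times\mathbb P^{t-1}(\R)$.
\end{theorem}

\begin{proof}
The case $d=0$ is Theorem \ref{thm:ks}(a), so let $d\ge1$, and let $L$ be a pure state. For $i>d$ we have $N^k-X_i^{2k}\in M_G$. By Lemma \ref{lem:bdd}, there is $y\in\R^{n-d}$ with $L(f)=L(f(X_1,\dots,X_d,y))$ for all $f$. Hence $L$ comes from a pure state of the module obtained by substituting $y$. We may therefore assume $d=n$. In case (a), Theorems \ref{thm:arch} and \ref{thm:ks} finish the proof.

In case (b), put $I:=I_L$. Choose $J\subseteq\{1,\dots,m\}$ maximal such that $\Pi:=\prod_{j\in J}e_j\notin I$. Choose $R\ge1$ with $\rho\le R$ on $S_{\{g\}}$, and put $b:=\rho\Pi$ and $C:=(2R)^\kappa$. Let $Q\subseteq\rx$ be the quadratic module generated by $I$ and the $w(g)$. Then $L$ is nonnegative on $Q$. We claim that
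\begin{equation}\label{eq:mult}
\sigma(C^2-b^2)\in1+Q\quad\text{for some sum of squares }\sigma\in\rx.
\end{equation}
Otherwise the module generated by $Q$ and $b^2-C^2$ does not contain $-1$. A maximal such module has prime support $\fp\supseteq I$, and it generates a quadratic module of the fraction field $K$ of $\rx/\fp$ not containing $-1$ \cite[Section 5.3]{ma}. In particular $b\notin\fp$. For $j\notin J$ we have $\Pi e_j\in I$, so $e_j\in\fp$. By Tarski's principle, $\rho\le R$ in every ordering of $K$ with $g\succeq0$. This contradicts Lemma \ref{lem:field}.

Multiplying \eqref{eq:mult} by $b^{2k}$ and applying $L$ gives
$$L(\sigma b^{2k+2})+L(b^{2k})\le C^2L(\sigma b^{2k}).$$
Hence $L(\sigma b^{2k})\le C^{2k}L(\sigma)$, and then $L(b^{2k})\le C^{2k+2}L(\sigma)$. The same bound holds for $L(\Pi^{2k})$, because $b^{2k}-\Pi^{2k}$ is a sum of squares. By Lemma \ref{lem:bdd}, both $b$ and $\Pi$ are constant modulo $I$. Since $\Pi\notin I$, so is $\rho$.

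For each entry $g_{ij}$, the polynomial $\rho^k-g_{ij}^{2k}$ is a sum of squares. Lemma \ref{lem:bdd} therefore shows that $g$ is congruent modulo $I$ to a constant matrix $c$. We have $c\succeq0$, since $u^*cu=L(u^*gu)\ge0$ for $u\in\R^m$. Thus the zero set of
$$h:=\sum_{i,j}(g_{ij}-c_{ij})^2\in I$$
lies in $S_{\{g\}}$ and is compact. By Theorem \ref{thm:arch}, applied to the $1\times1$ matrix $-h$, the module $M_{G\cup\{-h\}}$ is archimedean. As $L$ is a pure state of this module, Theorem \ref{thm:ks}(a) applies.
\end{proof}

Already for $d=1$, where nothing is adjoined, the theorem covers nonarchimedean modules.

\begin{example}
Let $g=\diag(X_1,\ X_1X_2+1,\ -2X_2-1)$ and $G=\{g,1-X_2^2\}$. Theorem \ref{thm:pure}(a) applies with $d=1$, and $S_G$ is compact with nonempty interior.

Regard elements of $Q_G$ as polynomials in $X_1$. The generators of even degree are positive for $-1<X_2<-\frac12$. Those of odd degree have leading coefficients that are positive for $X_2>0$. So leading terms never cancel, and an element of even degree has a leading coefficient that is nonnegative for $-1<X_2<-\frac12$. Hence $N-X_1^2\notin Q_G$. Taking traces, we see that $M_G$ is not archimedean. Compare \cite{cmn} for a similar module.
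\end{example}

\subsection{Positive semidefinite matrix polynomials}

To pass from pure states to all states, we use the cap argument of \cite[Example 12]{ks}.

\begin{lemma}\label{lem:cap}
If some state of $M_G$ is negative at $f$, then so is some pure state.
\end{lemma}

\begin{proof}
Let $L_0(f)<0$ and $p:=1+\sum_iX_i^2$. Choose $c_k>0$ such that $\Theta(L):=\sum_{k\ge0}c_kL(p^k)$ satisfies $\Theta(L_0)\le1$. Consider the convex set of linear forms $L$ that are nonnegative on $M_G$ and satisfy $\Theta(L)\le1$. It is weak$^*$ compact, since every $q\in\srxt$ satisfies $Np^k\pm q\in M_\varnothing$ for some $N$ and $k$. By the Krein--Milman theorem, it has an extreme point $L$ with $L(f)<0$. Necessarily $\Theta(L)=1$. A decomposition $L=L_1+L_2$ into nonzero forms that are nonnegative on $M_G$ writes $L$ as a convex combination of the $L_i/\Theta(L_i)$. So $L/L(1)$ is pure.
\end{proof}

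\begin{corollary}\label{cor:psd}
Let $f\in\srxt$.
\begin{enumerate}[\rm(a)]
\item Under the hypotheses of Theorem \ref{thm:pure}, $f\succeq0$ on $S_G$ if and only if $f$ lies in the closure of $M_G$ for the finest locally convex topology.
\item Under the hypotheses of Theorem \ref{thm:arch}, $f\succ0$ on $S_G$ implies $f\in M_G$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem, $f$ lies in the closure if and only if all states are nonnegative at $f$. So (a) follows from Lemma \ref{lem:cap} and Theorem \ref{thm:pure}. Part (b) follows from Theorem \ref{thm:ks}(b).
\end{proof}

For $t=1$ and diagonal $g$, part (a) is Schm\"udgen's solution of the compact moment problem, and part (b) is his Positivstellensatz. For fixed $n$, his $2^m$ products are replaced by linearly and quadratically many weights, respectively.

\subsection{Matrix polynomials not negative semidefinite}

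The empty set is compact, so we also obtain a global certificate without denominators.

\begin{corollary}\label{cor:nn}
Let $f\in\srxt$ and $k:=\min(n,\lceil t/2\rceil)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f(x)$ has a positive eigenvalue for every $x\in\R^n$;
\item $-1\in M_G$ for $G=\{\Lambda^j(-f)\mid1\le j\le k\}$.
\end{enumerate}
If $n=1$ or $t\le2$, then {\rm(ii)} says that $\sum_ip_i^*fp_i\in1+M_\varnothing$ for some $p_i\in\rx^{t\times t}$.
\end{corollary}

\begin{proof}
Condition (i) means $S_G=\varnothing$, which follows from (ii). Conversely, if $S_G=\varnothing$, apply Corollary \ref{cor:psd}(b) to $-1$.
\end{proof}

For $n=1$ this is \cite[Theorem 4]{ks}. For $t=2$ it removes the assumption on the trace made in \cite[Example 5]{ks}.

\section{Lower bounds}\label{sec:lower}

In all examples of this section $S_G$ is empty, so that no pure state is an evaluation. We produce pure states by means of stability \cite{ps}.

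\begin{lemma}\label{lem:stable}
Let $G$ be a finite set of diagonal matrix polynomials, and let $H$ consist of $1$ and their nonzero entries. Suppose
$$\deg\sum_{h\in H}\sigma_hh=\max_{h\in H}\deg(\sigma_hh)$$
for all sums of squares $\sigma_h$. Then $M_G$ has a pure state.
\end{lemma}

\begin{proof}
The module $Q_H$ is stable, does not contain $-1$, and satisfies $Q_H\cap-Q_H=\{0\}$. It is therefore closed in the finest locally convex topology \cite{ps}, \cite[Theorem 4.1.2]{ma}. Hence it has a state $\lambda$. Then $\frac1t\lambda\circ\tr$ is a state of $M_G$, and Lemma \ref{lem:cap} applies with $f=-1$.
\end{proof}

\begin{example}\label{ex:order}
Let $k\ge1$, $n\ge2k$ and $m\ge2k+1$. In the manner of the Jacobi--Prestel example \cite[Example 6.3.1]{pd}, put
$$g=\diag(X_1-1,\ \dots,\ X_{2k}-1,\ -X_1\cdots X_{2k},\ 0,\dots,0).$$
Then $S_{\{g\}}=\varnothing$. The leading forms of the nonzero products of at most $k$ distinct entries are signed monomials whose exponents are distinct modulo $2$. So Lemma \ref{lem:stable} applies to $G=\{\Lambda^jg\mid1\le j\le k\}$.

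With $k=1$, this shows that Theorem \ref{thm:pure}(a) extends to no other pair $(d,m)$. It also shows that the order in Theorem \ref{thm:arch}(a) cannot be lowered below $\lfloor\min(n,m-1)/2\rfloor+1$. That order is thus optimal for $m\le n+1$, and optimal within a factor of two in general. We do not know the exact value.
\end{example}

\subsection{Defeating small sets}

Let $n\ge2$. A \emph{tree} is a family of linear forms $\ell_\mu$ on $\F^r$, indexed by the binary words $\mu$ of length less than $n$. The words $\nu$ of length $n-1$ are its \emph{leaves}, and $\nu^j$ denotes the prefix of length $j$. The \emph{cell} of $\nu$ is given by the equations $\ell_{\nu^j}(\xi)=\nu_{j+1}$ for $0\le j\le n-2$. The tree \emph{defeats} $F\subseteq\F^r$ if for every leaf $\nu$:
\begin{itemize}
\item $\ell_\nu$ is constant on the points of $F$ in the cell of $\nu$, and
\item $\ell_\nu$ is not a linear combination of $\ell_{\nu^0},\dots,\ell_{\nu^{n-2}}$.
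\end{itemize}

\begin{lemma}\label{lem:defeat}
Let $F\subseteq\F^r$ and $r\ge n+4$. Some tree defeats $F$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $|F|\le2^{n-1}(\sqrt{r-n+1}-2)^2$;
\item $n\ge3$, and at most $2^{n-3}(\sqrt{r-n}-2)^2$ points of $F$ have $(\xi_{r-1},\xi_r)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $N$ distinct points, the mean of $(\sum_\xi(-1)^{\ell(\xi)})^2$ over all linear forms $\ell$ is $N$. So some $\ell$ splits them into two parts of size at most $(N+\sqrt N)/2$. By induction, $j$ rounds of splitting leave at most $(2^{-j/2}\sqrt N+2)^2$ points in each part.

(a) After $n-1$ rounds, each cell contains at most $r-n+1$ points of $F$. The linear forms that are constant on these points make up a space of dimension at least $n$. One of them is a suitable $\ell_\nu$.

(b) Project the points with $(\xi_{r-1},\xi_r)\ne0$ to the first $r-2$ coordinates, and split the images in $n-3$ rounds. Each part has at most $r-n$ points. The forms on $\F^{r-2}$ that are constant on a part make up a space of dimension at least $n-1$. Choose two of them, $f_1$ and $f_2$, independent modulo the $n-3$ forms leading to this part. Continue the branch with $\xi_{r-1}+f_1$ and $\xi_r+f_2$.

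In each resulting cell, $(\xi_{r-1},\xi_r)$ takes at most one nonzero value on $F$. So some nonzero combination $\ell_\nu$ of $\xi_{r-1}$ and $\xi_r$ vanishes on the points of $F$ in the cell. By the choice of $f_1$ and $f_2$, it is independent of the preceding forms.
\end{proof}

Next we turn a tree into polynomials. Let $z=(z_1,\dots,z_{n-1})$ and $\pi$ be variables, and let $\ord$ be the order in $\pi$ on $\R[z][\pi^{\pm1}]$.

\begin{lemma}\label{lem:real}
Suppose some tree defeats $F\subseteq\F^r$. For all small $\ep>0$ there are nonzero $q_0,\dots,q_r\in\R[z]$ and $\delta_1,\dots,\delta_r\in\{0,1\}$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $q_0(0)<0$, and the system $q_0\ge0$, $\pi^{\delta_1}q_1>0,\dots,\pi^{\delta_r}q_r>0$ has no real solution.
\item Call $h\in\R[z][\pi^{\pm1}]$ \emph{admissible} if its lowest term in $\pi$ is
$$\pi^k\,c(q_0)\,q_1^{\alpha_1}\cdots q_r^{\alpha_r},$$
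where $\alpha\bmod2$ lies in $F$, $k\equiv\sum_i\alpha_i\delta_i\pmod2$, and $c$ is a univariate polynomial with $c(\ep)>0$. Then $\ord\sum_j\sigma_jh_j=\min_j\ord(\sigma_jh_j)$ for all admissible $h_j$ and sums of squares $\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_{\mu,i}\in\{0,1\}$ be the $i$th coefficient of $\ell_\mu$, and put $\delta_i:=\ell_{\varnothing,i}$. Assign distinct nonzero reals $\gamma_\mu$ to the nonempty words. For a leaf $\nu$, put $p_\nu:=(\gamma_{\nu^1},\dots,\gamma_{\nu^{n-1}})$. Define
$$q_0:=\ep-\prod_\nu\|z-p_\nu\|^2,\qquad
q_i:=s_i(z_{n-1})\prod_{1\le|\mu|\le n-2}(z_{|\mu|}-\gamma_\mu)^{\ell_{\mu,i}}\quad(i\ge1).$$
For every leaf $\nu$ we can write
$$q_i=u_{i,\nu}\prod_{j=1}^{n-2}(z_j-\gamma_{\nu^j})^{\ell_{\nu^j,i}}.$$
The points $p_\nu$ have distinct last coordinates. So we can choose the univariate polynomials $s_i$ such that $u_{i,\nu}(p_\nu)$ has sign $(-1)^{\ell_{\nu,i}}$ for all $\nu$.

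(a) Given $\nu$, choose $\xi$ with $\ell_\nu(\xi)=1$ and $\ell_{\nu^j}(\xi)=0$ for $j\le n-2$. Then $\prod_i(\pi^{\delta_i}q_i)^{\xi_i}$ is a square times a polynomial in $z$ that is negative at $p_\nu$. For small $\ep$, the set $\{q_0\ge0\}$ lies in small neighborhoods of the $p_\nu$, and (a) follows.

(b) Suppose the lowest terms cancel. The summands involved have the same order in $\pi$, and sums of squares have even order. So their exponent vectors $\alpha$ have a common value $\nu_1$ of $\ell_\varnothing$. The cancellation is a relation $\sum_j\sigma_j'c_j(q_0)q^{\alpha_j}=0$ in $\R[z]$ with nonzero sums of squares $\sigma_j'$.

Keep the summands of least order along $z_1=\gamma_{\nu^1}$, divide by the corresponding power of $z_1-\gamma_{\nu^1}$, and substitute $z_1=\gamma_{\nu^1}$. The factors $c_j(q_0)$ have order zero, because they are positive at all $p_\nu$. Hence the remaining $\alpha_j$ have a common value $\nu_2$ of $\ell_{\nu^1}$.

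After $n-2$ such steps we reach a leaf $\nu$ whose cell contains all remaining $\alpha_j$. We are left with a relation
$$\sum_j\sigma_j''\,c_j(q_0)\prod_iu_{i,\nu}^{\alpha_{j,i}}=0$$
in $\R[z_{n-1}]$, with nonzero sums of squares $\sigma_j''$. Near $z_{n-1}=\gamma_\nu$, the cofactor of $\sigma_j''$ has sign $(-1)^{\ell_\nu(\alpha_j)}$, which does not depend on $j$. This is impossible.
\end{proof}

\subsection{The optimal number of weights}

\begin{theorem}\label{thm:lower}
Let $m-n\ge100$, and let $W$ be any finite set of weights on $m\times m$ matrices. For a matrix polynomial $g$, put $G:=\{g\}\cup\{w(g)\mid w\in W\}$.
\begin{enumerate}[\rm(a)]
\item If $n\ge2$ and $|W|<2^{n-4}(m-n)$, then there is a diagonal $g$ such that $S_G=\varnothing$ and $M_G$ has a pure state.
\item If $n\ge3$ and $|W|<2^{n-7}(m-n)^2$, then there is a diagonal $g$ such that $S_G=\varnothing$ and $-1\notin M_G$. In particular, $M_G$ is not archimedean.
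\end{enumerate}
\end{theorem}

\begin{proof}
Restrict the weights to matrices $\diag(y_0,\dots,y_{m-1})$, and discard those that become zero. The others are nonnegative on the orthant. Order monomials lexicographically, comparing first the exponents of $y_{m-1}$, then those of $y_{m-2}$, and so on. Put $s:=m-n$.

(a) Let $r:=m-1$. The highest monomial of each weight has a positive coefficient. Let $F\subseteq\F^r$ consist of $0$, the unit vectors, and the exponents of $y_1,\dots,y_r$ in these monomials modulo $2$. Then
$$|F|\le|W|+m\le0.64\cdot2^{n-1}s\le2^{n-1}(\sqrt s-2)^2,$$
so Lemmas \ref{lem:defeat}(a) and \ref{lem:real} apply. Substitute $\pi=1/X_1$ and $z_j=X_{j+1}/X_1$, so that $\ord=-\deg$ on $\rx$. Let $g$ have the diagonal entries
$$g_i:=X_1^{d_i}q_i(z)-1\qquad(0\le i\le r),$$
where $d_i>\deg q_i$, $d_0$ is even, $d_i\equiv\delta_i\pmod2$ for $i\ge1$, and the $d_i$ increase rapidly.

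The $g_i$ are polynomials and equal $-1$ where $X_1=0$. So $S_G=\varnothing$ by Lemma \ref{lem:real}(a). The leading form of $w(g)$ comes from the highest monomial of $w$. Hence $1$, the $g_i$ and the $w(g)$ are admissible, and Lemma \ref{lem:stable} gives a pure state.

(b) View each weight as a polynomial in $y_1,\dots,y_{m-1}$ over $\R[y_0]$, and take its \emph{lowest} monomial. The coefficient $c(y_0)$ of this monomial is nonzero and nonnegative for $y_0>0$, so $c(\ep)>0$ for small $\ep$. The \emph{level} of the weight is the largest index of a variable in this monomial, or $0$ if there is none. Let $N_r$ be the number of weights of level $r$.

There is an $r$ with $n+49\le r<m$ and
$$N_{r-1}+N_r+2\le2^{n-4}(r-n).$$
Otherwise $N_{r-1}+N_r>2^{n-4}(r-n-4)$ for all these $r$, and summation gives $2|W|>2^{n-5}(s-49)(s+40)\ge2^{n-6}s^2$.

Let $F\subseteq\F^r$ consist of $0$, the unit vectors, and the exponents modulo $2$ of the lowest monomials of the weights of level at most $r$. At most $N_{r-1}+N_r+2$ of its points have $(\xi_{r-1},\xi_r)\ne0$. Since $(r-n)/2\le(\sqrt{r-n}-2)^2$, Lemmas \ref{lem:defeat}(b) and \ref{lem:real} apply.

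This time substitute $\pi=X_1$ and $z_j=X_1X_{j+1}$. Let $g$ have the diagonal entries
$$g_0:=q_0(z),\qquad g_i:=X_1^{d_i}q_i(z)-X_1^{2d_r}\quad(1\le i\le r),\qquad g_i:=0\quad(i>r),$$
where the $d_i\equiv\delta_i\pmod2$ are positive and increase rapidly. If $X_1=0$, then $g_0=q_0(0)<0$. So $S_G=\varnothing$ by Lemma \ref{lem:real}(a).

The weights of level greater than $r$ vanish at $g$. For the others, the lowest term of $w(g)$ comes from the lowest monomial of $w$. So $1$ and all nonzero scalar generators are admissible, and Lemma \ref{lem:real}(b) gives $-1\notin Q_G$. Taking traces yields $-1\notin M_G$. By Theorem \ref{thm:ks}(b), $M_G$ is not archimedean.
\end{proof}

The proof of (a) shows more precisely that more than $2^{n-1}(\sqrt{m-n}-2)^2-m$ weights are necessary. So the count in Theorem \ref{thm:pure} is within a factor $2+o(1)$ of the optimum as $n$ and $m-n$ tend to infinity. For $n\ge3$ and $m-n\ge131$, part (b) applies to $W=\mathcal P_{n,m}$. The modules of Theorem \ref{thm:pure}(b) are therefore not archimedean in general, even when $d=n$. For $n=2$ we do not know whether linearly many weights suffice for the archimedean property.

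\end{document}
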